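\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Vb}{V_{bool}}

\begin{document}
\title{Error Law and Capacity of a Chaotic Logic Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chaogate computes by iterating an analog map and thresholding the result. Simulations show that its errors grow rapidly in the chaotic regime, but they give neither a law for this growth nor a limit on what can be computed. Here, we prove both for smooth chaotic maps, including maps with critical points, in the limit of a small perturbation $\eta$. Noise and parameter mismatch obey the same law: the error rate is a Gaussian distribution function centered at $\ln(1/\eta)/\lambda$ iterations, with a width set by the fluctuations of the Lyapunov exponent $\lambda$. Further, a gate with $d$ analog controls, noise $\nu$ and enough inputs can reliably implement $\nu^{-d+o(1)}$ Boolean functions, and no more within $\nu^{-o(1)}$ iterations. The largest universal gate therefore has $\log_2(d\log_2(1/\nu))$ inputs, to within one input and rounding.
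\end{abstract}

\section{Introduction}
A single chaotic circuit can be reconfigured to act as many logic gates \cite{ditto}. Without noise, the number of functions it contains grows exponentially with the number of iterations \cite{kia}, and hybrid digital-analog designs realize every Boolean function \cite{kohar}. We consider the usual design, in which data set the initial voltage of an analog core, the core is iterated, and a comparator reads out one bit.

However, the core also amplifies perturbations. Kia \textit{et al.} estimated the robustness of such gates from unstable periodic orbits \cite{upo}. Charlot and Gauthier \cite{cg} simulated a three-transistor chaogate and found that its noise and parameter sensitivities are largest where $\lambda>0$. They fitted both to the curve $A(1-e^{-Cn^2})$ and inferred a trade-off between chaos and deterministic computation.

Parts of this picture are familiar elsewhere. The horizon $\ln(1/\eta)/\lambda$, and its broadening by finite-time exponents, are standard estimates in predictability theory \cite{boffetta}. Gaussian transition profiles arise by a similar mechanism for random walks on graphs \cite{lp}. Noise is known to reduce analog computers to finite automata \cite{mo}, and packing arguments bound the number of tasks that a stochastic classifier can perform \cite{ae}. To our knowledge, neither the error curve nor the attainable number of reliable functions has been determined for a chaogate.

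Here, we determine both to leading order. Our contributions follow:
\begin{itemize}
\item We prove that, for most inputs, one number decides whether the output is correct or random: the perturbation size times the expansion along the orbit (Theorem~\ref{t1}).
\item We replace the fit of \cite{cg} by an asymptotically exact law, common to noise and parameter mismatch (Theorem~\ref{t2}).
\item We give matching upper and lower bounds on the number of reliable functions, and hence locate the largest universal gate (Theorem~\ref{t3}).
\end{itemize}

In Sec.~\ref{methods} we define the model and derive the estimates that we need. In Sec.~\ref{results} we prove and discuss the theorems. In Sec.~\ref{conclusion} we state their limitations and some open problems.

\section{Design and Methodology}\label{methods}
The core is a $C^2$ map $f(V,\bm p)$, extended to all arguments with first and second derivatives bounded by $\Lambda\ge2$. We write $f$ for the map at the nominal parameters and $x_n=f^n(x)$ for the orbit of an input voltage $x$. The output at iteration $n$ is $1$ if the voltage is at least $\Vb$, and $0$ otherwise.

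The attractor consists of $q\ge1$ compact intervals, or \textit{bands}, with $f(J_i)=J_{i+1}$. Band indices are taken modulo $q$. Each band carries a probability measure $\mu_i$, and $f$ sends $\mu_i$ to $\mu_{i+1}$. We write $\|\cdot\|$ for the total variation ($L^1$) norm, and $C$ for constants that may change from line to line. We assume the following for some $\theta<1$.
\begin{itemize}
\item[A1.] The density $h_i$ of $\mu_i$ is bounded below on $J_i$ by a positive constant and lies in $L^r$ for some $r>1$. Also $\lambda=q^{-1}\sum_i\int\ln|f'|\,d\mu_i>0$.
\item[A2.] If $\varphi$ is Lipschitz, $\int\varphi\,d\mu_i=0$ and $|\psi|\le1$, then $|\int\varphi\,(\psi\circ f^n)\,d\mu_i|\le C\theta^n\,\mathrm{Lip}(\varphi)$.
\item[A3.] For every interval $U\subset J_{i+n}$ shorter than a fixed length, each component of $J_i\cap f^{-n}(U)$ has length at most $C\theta^n$.
\end{itemize}

These are known properties of typical chaotic maps. Suppose that on each band $f^q$ is smooth, has finitely many critical points, all non-flat, and maps every subinterval onto the band after finitely many iterations. Suppose also that it is \textit{Collet--Eckmann}: all cycles repel, and derivatives grow exponentially along the orbits of the critical values. Then A1--A3 follow from \cite[Cors.~A and B]{rl}, together with the lower bound on the density recorded in \cite{rls}. Passing from multiples of $q$ to all $n$ changes only the constants. In an analytic family of unimodal maps whose regular (stably periodic) parameters are dense, almost every other parameter is Collet--Eckmann \cite[Cor.~C]{am}.

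\subsection{Lyapunov Exponent}
The \textit{expansion} of an input is $M_n(x)=|(f^n)'(x)|$. By H\"older's inequality, a set of length $u$ has $\mu_i$-measure at most $Cu^\alpha$, where $\alpha=1-1/r$.

\begin{lemma}\label{l1}
For all $n$ and $u>0$,
\begin{equation}\label{small}
\mu_i\{M_n\le u\}\le Cu^\alpha .
\end{equation}
Moreover, $n^{-1}\ln M_n\to\lambda$ almost everywhere. There is $s\ge0$ such that, for any input density on $J_0$, $(\ln M_n-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,s^2)$.
\end{lemma}

\begin{IEEEproof}
Let $S=\{x\in J_i:M_n\le u\}$. Its image $f^n(S)$ has length at most $u|J_i|$, and $\mu_i(S)\le\mu_{i+n}(f^n(S))$. This gives (\ref{small}). Hence $\chi=\ln M_q-q\lambda$ has finite moments of all orders. By A2, $f^q$ is ergodic on each band, and the almost-everywhere limit follows.

Let $\mathcal P$ be the transfer operator of $f^q$ with respect to $\mu_0$. Truncating $\chi$ from below at $-\epsilon n$ gives a function with Lipschitz constant $Ce^{\epsilon n}$, at an $L^1(\mu_0)$ cost of $Ce^{-\alpha\epsilon n}$. For small $\epsilon$, A2 therefore shows that $\mathcal P^n\chi$ decays exponentially in $L^1$. It is bounded in $L^4$, so it also decays exponentially in $L^2$. Summability in $L^2$ is Gordin's criterion for the central limit theorem under $\mu_0$ \cite{gordin}. The limit is unchanged under an absolutely continuous change of initial law \cite{eagleson}, and the last $n\bmod q$ terms are negligible.
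\end{IEEEproof}

The constant $s$ vanishes only in the degenerate case that $\chi$ is a coboundary.

\subsection{Relaxation}
Critical points make $h_i$ unbounded. We show that it is nevertheless regular on average, using backward distortion estimates in the manner of \cite{ledrappier}.

\begin{lemma}\label{l2}
There are $\beta>0$ and $\theta_1<1$ such that
\begin{equation}\label{shift}
\int|h_i(v+t)-h_i(v)|\,dv\le C|t|^\beta .
\end{equation}
If $V$ is uniform on an interval $U\subset J_i$, then
\begin{equation}\label{relax}
\|\mathrm{Law}(f^n(V))-\mu_{i+n}\|\le C\theta_1^n/|U| .
\end{equation}
\end{lemma}

\begin{IEEEproof}
It suffices to prove (\ref{shift}) for small $t>0$. Let $\ell$ be the least integer with $\theta^\ell\le t$, and let $T>\ell$ be a multiple of $q$. Put $r_j=t^{1/4}$ for $j\le\ell$ and $r_j=\theta^{j/3}$ for $j>\ell$. Let $G$ be the set of $x\in J_i$ such that, for $0\le j\le T$:
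\begin{itemize}
\item $x_{T-j}$ is at least $r_j$ from the ends of its band;
\item $|f'(x_{T-j})|\ge r_j$;
\item $M_j(x_{T-j})\ge t^{1/4}$ if $j\le\ell$.
\end{itemize}
By (\ref{small}) and invariance, $\mu_i(G)\ge1-Ct^\beta$ with $\beta=\alpha/5$, uniformly in $T$.

For $x\in G$, we pull $W_0=[x_T,x_T+t]$ back diffeomorphically along the orbit to intervals $W_j$. We claim that $|W_j|\le w_j$, where $w_j=2t^{3/4}$ for $j<\ell$ and $w_j=C\theta^j$ for $j\ge\ell$. Note that $\sum_jw_{j-1}/r_j^2=O(t^{1/5})$.

Assume the claim up to $j-1$. Within distance $r_j/(2\Lambda)$ of $x_{T-j}$ we have $|f'|\ge r_j/2$. The image of this neighborhood has radius at least $r_j^2/(4\Lambda)\ge w_{j-1}$ about $x_{T-j+1}$, so it covers $W_{j-1}$. Thus $W_j$ exists, and $\ln|f'|$ varies on it by at most $4\Lambda w_{j-1}/r_j^2$. Summing, $(f^j)'$ is constant on $W_j$ up to a factor $1+O(t^{1/5})$. The third condition now gives $|W_j|\le w_j$ for $j<\ell$, and A3 gives it for $j\ge\ell$.

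Let $H(x)$ be the endpoint of $W_T$ other than $x$. Then $H$ is injective on $G$, and
\[
f^T(H(x))=f^T(x)+t,\qquad H'=1+O(t^{1/5}).
\]
Also $|H(x)-x|\le C\theta^T$. Approximating $h_i$ in $L^1$ by continuous functions shows that $\int_G|h_i\circ H-h_i|\to0$ as $T\to\infty$. For $|\psi|\le1$, invariance and the substitution $x\mapsto H(x)$ give
\[
\int\!\psi(v+t)\,d\mu_i(v)=\int_{H(G)}\!\!\psi\circ f^T d\mu_i+O(t^\beta)+o(1).
\]
Taking $\psi=1$ shows that $H(G)$ misses measure $O(t^\beta)+o(1)$. The integral on the right therefore equals $\int\psi\,d\mu_i$ to the same accuracy. Letting $T\to\infty$ proves (\ref{shift}).

For (\ref{relax}), smooth $h_i$ with a triangular kernel of width $u$, and take the maximum with the lower bound in A1. The result $\tilde h$ has Lipschitz constant $Cu^{-2}$ and is within $Cu^\beta$ of $h_i$ in $L^1(J_i)$. Divide a $u^{-1}$-Lipschitz approximation of $1_U$ by $\tilde h$. This gives $\varphi$ with $\mathrm{Lip}(\varphi)\le Cu^{-2}$ and $\|\varphi h_i-1_U\|\le Cu^\beta$. By A2, the left side of (\ref{relax}) is at most $C(u^\beta+\theta^nu^{-2})/|U|$. Choose $u=\theta^{n/3}$.
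\end{IEEEproof}

\subsection{Noise and Parameter Sensitivity}
Let $\eta$ be the size of the perturbation and put $L=\ln(1/\eta)$. All limits are taken as $\eta\to0$. For up to $L^2$ iterations, the perturbed gate is
\begin{equation}\label{model}
V_0=x,\qquad V_{j+1}=\phi_j(V_j,\bm y),\qquad \bm y=\eta\bm z,
\end{equation}
where $\bm z$ is a standard Gaussian vector of dimension at most $L^2$. We require $\phi_j(V,\bm0)=f(V)$ and, enlarging $\Lambda$ if necessary, first and second derivatives of norm at most $\Lambda$. The two main cases are \textit{noise}, $\phi_j=f(V)+y_j$, and \textit{mismatch}, $\phi_j=f(V,\bm p+\bm y)$.

Let $\pi_n(x)$ be the probability that the output is $1$. For an input density $\rho$ on $J_0$, the \textit{error rate} is the probability that two independent realizations disagree on the same input,
\begin{equation}
\mathcal E_n=\int2\pi_n(x)\,(1-\pi_n(x))\,\rho(x)\,dx .
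\end{equation}
For noise, this is the sensitivity $\varepsilon_n$ of \cite{cg}, averaged over inputs. For mismatch, it is the distance between two devices, which we denote by $\sigma_n$ and use in place of the finite differences of \cite{cg}.

The linear response is $\nabla_{\bm y}V_k(\bm0)=(f^k)'(x)\,Q_k(x)$, where
\begin{equation}
Q_k(x)=\sum_{j<k}\frac{\nabla_{\bm y}\phi_j(x_j,\bm0)}{(f^{j+1})'(x)} .
\end{equation}
For mismatch, this is the transversality sum of \cite{tsujii}, evaluated along the orbit of $x$. We call the perturbation \textit{nondegenerate} if, with $\mu_0$-probability tending to one,
\begin{equation}\label{nondeg}
|Q_k(x)|\ge1/L\quad\text{for all }\sqrt L\le k\le L^2 .
\end{equation}

\begin{lemma}\label{l3}
Noise is nondegenerate. Mismatch is nondegenerate if, for one of the perturbed parameters $p$, the functions $f$ and $\partial_pf$ are analytic on an invariant interval containing the bands and $\partial_pf\not\equiv0$ there.
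\end{lemma}

\begin{IEEEproof}
For noise, the first coordinate of $Q_k$ is $1/f'(x)$, which has modulus at least $1/\Lambda$.

For mismatch, keep only the coordinate $p$. Since $\lambda>0$, $Q_k$ converges almost everywhere to some $Q$, and it suffices to show that $Q\ne0$ almost everywhere. We have
\begin{equation}\label{cocycle}
Q(x)=Q_k(x)+Q(x_k)/(f^k)'(x).
\end{equation}
Suppose that $Q$ vanishes on a set of positive measure. By Poincar\'e recurrence, there is $k\ge1$ with $Q(x)=Q(x_k)=0$ on a set of positive measure. The analytic function $\partial_pf^k=(f^k)'Q_k$ vanishes on that set, and hence identically. Iterating (\ref{cocycle}) in blocks of $k$ terms gives $Q_{jk}=0$ for all $j$, so $Q=0$ almost everywhere on all bands. Then (\ref{cocycle}) with $k=1$ gives $\partial_pf\equiv0$, a contradiction.
\end{IEEEproof}

We next bound the nonlinear response. Given $b>0$, call $x\in J_0$ \textit{regular} if
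\begin{align}
M_{j-i}(x_i)&\ge L^{-b} &&(0\le i<j\le L^2),\label{g1}\\
\mathrm{dist}(x_j,\partial J_j\cup\{\Vb\})&\ge L^{-b} &&(0\le j\le L^2).\label{g2}
\end{align}
By (\ref{small}), the remaining inputs have measure at most $CL^{4-\alpha b}$. For a regular input, $M_i\le L^bM_j$ whenever $i\le j\le L^2$. In particular, $M_j\ge L^{-b}$.

\begin{lemma}\label{l4}
Put $\kappa=4b+9$. Let $x$ be regular, $k\le L^2$, and $w=\eta M_k\le L^{-\kappa}$. For large $L$ and $|\bm y|\le3L\eta$,
\[
|V_k-x_k|\le L^\kappa w,\qquad|\nabla V_k(\bm y)-\nabla V_k(\bm0)|\le L^\kappa wM_k .
\]
\end{lemma}

\begin{IEEEproof}
Let $u_j=|V_j-x_j|/M_j$. For $j<k$, Taylor's formula gives
\begin{align*}
u_{j+1}&\le u_j+\Lambda(|\bm y|+M_j^2u_j^2)/M_{j+1}\\
&\le u_j+3\Lambda L^{b+1}\eta+\Lambda L^{2b}M_ku_j^2 .
\end{align*}
Put $u_*=6\Lambda L^{b+3}\eta$. If $u_0,\dots,u_j\le u_*$, then summing gives $u_{j+1}\le u_*(\frac12+6\Lambda^2L^{3b+5}w)\le u_*$. Hence $|V_j-x_j|\le\omega:=L^{2b+4}w$ for all $j\le k$. Also $|\bm y|\le\omega$.

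By the chain rule,
\[
\nabla V_k(\bm y)=\sum_{j<k}\nabla_{\bm y}\phi_j(V_j,\bm y)\prod_{j<i<k}\partial_V\phi_i(V_i,\bm y).
\]
Compare each term with its value at $\bm y=\bm0$. The first factor is bounded and changes by $O(\omega)$. Since $|f'(x_i)|\ge L^{-b}$, the product changes by a relative amount $O(\omega L^{b+2})$. At $\bm y=\bm0$ its modulus is $M_k/M_{j+1}\le L^bM_k$. There are at most $L^2$ terms, so the total change is $O(L^{4b+8}wM_k)$.
\end{IEEEproof}

\subsection{Programmability}
A \textit{programmable gate} has a data word $u\in\{0,1\}^m$, analog controls $\bm c\in[0,1]^d$, and noise of size $\nu$. It starts at $V_0=E_u(\bm c)$ and iterates
\begin{equation}
V_{j+1}=f(V_j,\bm p(\bm c))+\nu z_j .
\end{equation}
The result is compared with $\Vb(\bm c)$ after $n$ steps, where $1\le n\le n_{max}$. The encoders $E_u$, the parameters and the threshold are Lipschitz in $\bm c$, with constants independent of $\nu$ and $m$.

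A setting $(\bm c,n)$ \textit{computes} a Boolean function if, for every $u$, the output is correct with probability at least $2/3$. Let $N_F$ be the number of functions computed by some setting. The gate is \textit{universal} if $N_F=2^{2^m}$.

\section{Results and Discussion}\label{results}
Let $P_n=\mu_n([\Vb,\infty))$, $A_n=2P_n(1-P_n)$ and $c_0=1/(2\ln\Lambda)$. We assume A1--A3 and nondegeneracy, except in the upper bounds of Theorem~\ref{t3}.

\subsection{Failure of a Single Input}
\begin{theorem}\label{t1}
For every $a>0$, there are $K>0$ and sets $X_\eta\subset J_0$ with $\mu_0(X_\eta)\to1$ such that the following hold for small $\eta$, all $x\in X_\eta$ and all $n\le L^2$.
\begin{itemize}
\item[(a)] If $\eta M_n\le L^{-K}$, the output differs from the unperturbed output with probability at most $e^{-L^2}$.
\item[(b)] If $\eta M_n\ge L^K$, and $\eta M_j\le L^{-K}$ for some $j$ with $n-c_0L\le j\le n$, then $|\pi_n(x)-P_n|\le L^{-a}$.
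\end{itemize}
\end{theorem}

\begin{IEEEproof}
Take $b=5/\alpha$, and let $X_\eta$ be the set of regular inputs satisfying (\ref{nondeg}). Put $B=\kappa+a+b+3$ and take $K>B+b$.

(a) Gaussian concentration gives $\Pr(|\bm z|>3L)\le e^{-L^2}$. Outside this event, Lemma~\ref{l4} gives $|V_n-x_n|\le L^{\kappa-K}<L^{-b}$. By (\ref{g2}), the output is unchanged.

(b) Let $k$ be the first time at which $w=\eta M_k\ge L^{-B}$. Then $w\le\Lambda L^{-B}$ and $\sqrt L\le k\le n$. For $i\le j$ we have $\eta M_i\le L^{b-K}<L^{-B}$, so $k>j$. With $T=n-k$, it follows that
\begin{equation}\label{T}
T\le c_0L,\qquad\Lambda^T\ge M_n/M_k\ge L^K .
\end{equation}

Write $\bm z=t\bm e+\bm z^\perp$, where $\bm e$ is the unit vector along $\nabla V_k(\bm0)$. The variable $t$ is standard Gaussian and independent of $\bm z^\perp$. Except with probability $3e^{-L^2/2}$, we have $|t|\le L$ and $|\bm z^\perp|\le2L$. Fix such a $\bm z^\perp$. For $|t|\le L$, Lemma~\ref{l4}, (\ref{nondeg}) and (\ref{g2}) show that $V_k\in J_k$ and
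\[
dV_k/dt=w|Q_k|\,\bigl(1+O(L^{-a-1})\bigr),\qquad w|Q_k|\ge L^{-B-1}.
\]

Cut $[-L,L]$ into equal pieces of length between $L^{-a-2}$ and $2L^{-a-2}$. On each piece, the Gaussian density is constant up to a factor $1+O(L^{-a-1})$. Given the piece, the law of $V_k$ is thus within $O(L^{-a-1})$ of the uniform law on an interval of length at least $L^{-B-a-4}$. By (\ref{relax}),
\[
\|\mathrm{Law}(f^T(V_k))-\mu_n\|\le CL^{-a-1}+C\theta_1^TL^{B+a+4}.
\]
By (\ref{T}), $\theta_1^T\le L^{-K|\ln\theta_1|/\ln\Lambda}$. The right side is therefore $O(L^{-a-1})$ once $K$ is large.

Finally, the perturbation has little effect during the last $T$ steps:
\[
|V_n-f^T(V_k)|\le2\Lambda^T|\bm y|\le6L\eta^{1/2}.
\]
The voltages within this distance of $\Vb$ have $\mu_n$-measure $O((L\eta^{1/2})^\alpha)$. Hence $\pi_n(x)=P_n+O(L^{-a-1})$.
\end{IEEEproof}

Each input thus passes from a correct output to a biased coin when $\ln M_n$ crosses $L$, to within $O(\ln L)$. The crossing does not depend on the type of perturbation.

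\subsection{Error Law}
Let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{t2}
Let $s>0$. For any input density $\rho$,
\begin{equation}\label{law}
\mathcal E_n=A_n\,\Phi\!\left(\frac{n\lambda-\ln(1/\eta)}{s\sqrt n}\right)+o(1),
\end{equation}
uniformly for $1\le n\le n_1=\lfloor L/\lambda+c_0L/2\rfloor$. For noise, (\ref{law}) holds uniformly for $1\le n\le\eta^{-\beta/2}$. If $s=0$, the same statements hold with the factor $\Phi$ replaced by $1_{\{n>L/\lambda\}}$, provided $|n\lambda/L-1|$ is bounded away from zero.
\end{theorem}

\begin{IEEEproof}
Since $\rho\,dx$ is absolutely continuous with respect to $\mu_0$, sets of vanishing $\mu_0$-measure can be ignored. Let $n_0=\lfloor L/\lambda-c_0L/3\rfloor$, which is of order $L$ because $\lambda\le\ln\Lambda$. By Lemma~\ref{l1}, $\eta M_{n_0}\le L^{-K-b}$ with probability tending to one. For such inputs in $X_\eta$, (\ref{g1}) shows that Theorem~\ref{t1}(a) applies to every $n\le n_0$. Both sides of (\ref{law}) are $o(1)$ in this range.

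For $n_0<n\le n_1$, we may take $j=n_0$ in Theorem~\ref{t1}(b). Therefore
\[
\mathcal E_n=A_n\Pr(\ln M_n>L)+O\bigl(\Pr(|\ln M_n-L|\le K\ln L)\bigr)+o(1).
\]
The distribution functions in Lemma~\ref{l1} converge uniformly when $s>0$, and $\ln L=o(\sqrt n)$. This gives (\ref{law}). When $s=0$, use the law of large numbers instead.

For noise, the voltage is a Markov chain with some kernel $\mathcal K$. The argument above applies to any starting band. At time $n_1$ it gives
\[
\max_i\int|\pi_{n_1}-P_{i+n_1}|\,d\mu_i\to0 .
\]
The measure $\mu_i\mathcal K$ is $\mu_{i+1}$ convolved with $\mathcal N(0,\eta^2)$. Hence (\ref{shift}) gives $\|\mu_i\mathcal K-\mu_{i+1}\|\le C\eta^\beta$, and so $\|\mu_0\mathcal K^j-\mu_j\|\le Cj\eta^\beta$. For $n=n_1+j$ we have $\pi_n=\mathcal K^j\pi_{n_1}$. It follows that
\[
\int|\pi_n-P_n|\,d\mu_0\le\int|\pi_{n_1}-P_n|\,d\mu_j+Cj\eta^\beta .
\]
This tends to zero uniformly for $j\le\eta^{-\beta/2}$, so $\mathcal E_n=A_n+o(1)$.
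\end{IEEEproof}

We draw three consequences from Theorem~\ref{t2}.

First, it relates the error curve of \cite{cg} to the histogram of Lyapunov times reported there. Average over a fixed set of parameters, almost all of which satisfy A1--A3, and take $n=\lfloor tL\rfloor$. If the value $1/\lambda=t$ has probability zero, bounded convergence gives
\begin{equation}
\langle\varepsilon_n\rangle=\langle A_n\,1_{\{1/\lambda<t\}}\rangle+o(1).
\end{equation}
The averaged error curve is thus a weighted distribution function of the Lyapunov times, stretched by $L$. For the modal time $1/\lambda=3.5$ of \cite{cg}, a millionfold reduction in noise delays failure by $3.5\ln10^6\approx48$ iterations. The delay reported there is $40$.

Second, a positive exponent alone does not force errors. If $\Vb$ lies in a gap between bands, then $A_n=0$, and the noise sensitivity remains $o(1)$ for $\eta^{-\beta/2}$ iterations. The comparator then reads only the band, which the chaos does not erase.

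Third, the theorem constrains the use of chaogates as physically unclonable functions, as proposed in \cite{cg}. Let the noise be $\nu$ and the mismatch be $\Delta$, and suppose that $s>0$ and $\min_nA_n>0$. One wants an iteration with $\varepsilon_n\to0$ for the nominal device and $A_n-\sigma_n\to0$ between devices. By (\ref{law}), this means that $n\lambda-\ln(1/\Delta)$ and $\ln(1/\nu)-n\lambda$ both grow faster than $\sqrt n$. Within the range of Theorem~\ref{t2}, such an $n$ exists if and only if
\begin{equation}
\ln(\Delta/\nu)\big/\sqrt{\ln(1/\Delta)}\to\infty .
\end{equation}
No fixed ratio of mismatch to noise is sufficient.

\subsection{Capacity}
We now put $L=\ln(1/\nu)$ and $R=d\log_2(1/\nu)$, with $d$ fixed.

\begin{theorem}\label{t3}
Let $n_{max}=\nu^{-o(1)}$. The following hold uniformly in $m$ as $\nu\to0$.
\begin{itemize}
\item[(a)] Every programmable gate, chaotic or not, satisfies
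\[
\log_2N_F\le\min(2^m,R)+o(R).
\]
\item[(b)] If the core satisfies A1--A3 and $n_{max}\ge L/\lambda$, there is a gate with
\[
\log_2N_F\ge\min(2^m,R)-o(R).
\]
It has affine encoders, fixed parameters, a fixed threshold and a single iteration count. Each of these functions is computed with error probability at most $e^{-L^2}$.
\item[(c)] Fix $\delta>0$. No gate is universal if $2^m\ge(1+\delta)R$. A gate of the form in (b) can be made universal if $2^m\le(\frac12-\delta)R$.
\end{itemize}
\end{theorem}

Part (a) is a packing argument of the type used in \cite{ae}. The new content is that any such chaotic core attains the bound. We use random affine encoders and count collisions, as in universal hashing \cite{cw}.

\begin{IEEEproof}
(a) Fix $u$ and $n$, and consider the sequence $(V_1,\dots,V_{n-1},V_n-\Vb(\bm c))$. Given the past, each entry is Gaussian with variance $\nu^2$ and a mean that is Lipschitz in $\bm c$. The relative entropy between its laws at $\bm c$ and $\bm c'$ is thus at most $Cn|\bm c-\bm c'|^2/\nu^2$. By Pinsker's inequality, the output probabilities differ by less than $1/3$ if $|\bm c-\bm c'|\le\nu/(C\sqrt n)$. Two such settings cannot compute different functions. Covering the cube of controls gives
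\[
N_F\le n_{max}\bigl(C\sqrt{n_{max}}/\nu\bigr)^d=2^{R+o(R)} .
\]
Trivially, $N_F\le2^{2^m}$ as well.

(b) Fix a small $\epsilon>0$. Take $n=\lfloor(1-\epsilon)L/\lambda\rfloor$, and set $\Vb$ to the median of $\mu_n$. Our earlier estimates are uniform in $\Vb$.

\textit{Safe voltages.} Call $x\in J_0$ safe if Theorem~\ref{t1}(a) applies to it at time $n$ under noise $\nu$. By Lemma~\ref{l1} and the lower bound in A1, the unsafe voltages have total length $o(1)$.

\textit{Fair cells.} Put $\eta=\nu^{1-2\epsilon}$ and $L'=\ln(1/\eta)$. Divide $J_0$ into equal cells of length between $\eta/2$ and $\eta$. Since $n\lambda-L'\ge\epsilon L-\lambda$, all cells except for a total length $o(1)$ contain a point $x$ that is regular at scale $\eta$ and has $\eta M_n\ge(L')^K$. Call these cells fair.

At such a point, apply Lemma~\ref{l4} to the input shift $\phi_0=f(V+y)$, with $\phi_j=f$ for $j\ge1$. Choose $k$ as in the proof of Theorem~\ref{t1}(b). On the cell, $(f^k)'$ is constant up to a factor $1+o(1)$, and the image has length at least $(L')^{-B}/4$. Also $\Lambda^{n-k}\ge(L')^K$. By (\ref{relax}), a uniform point of a fair cell has noiseless output $1$ with probability $\frac12+o(1)$.

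\textit{One random encoder.} Let $E(\bm c)=v+\bm g\cdot\bm c$. Here $v$ is uniform on the middle third of $J_0$, and the gains $g_i$ are independent and uniform on $[-|J_0|/(3d),|J_0|/(3d)]$. For each $\bm c$, the voltage $E(\bm c)$ lies in $J_0$ and has density at most $3/|J_0|$. It is therefore safe, and in a fair cell, with probability $1-o(1)$.

Restrict the controls to a grid of spacing $\nu^{1-3\epsilon}$, which has $\Gamma\ge2^{(1-3\epsilon)R}$ points. Take distinct grid points $\bm c$ and $\bm c'$, say with $c_1\ne c_1'$. Condition on $E(\bm c)$ and on $g_2,\dots,g_d$. This fixes the noiseless output at $\bm c$. The pair $(v,g_1)$ is then uniform on a segment crossing its rectangle of values, and $E(\bm c')$ is uniform on an interval $U$.

If the cell containing $E(\bm c')$ is not inside $U$, then $E(\bm c')$ is within $\eta$ of an end of $U$. This forces $(v,g_1)$ to lie within $O(\eta/|c_1-c_1'|)=O(\nu^\epsilon)$ of the boundary of the rectangle, an event of probability $o(1)$. So with probability $1-o(1)$, $E(\bm c')$ lies in a fair cell contained in $U$, and it is conditionally uniform on that cell. The noiseless outputs at $\bm c$ and $\bm c'$ therefore agree with probability $\frac12+o(1)$, uniformly over pairs.

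\textit{Counting.} Give independent encoders to $W=\min(2^m,\lceil R\rceil)$ data words. Any other words reuse the first encoder. Let $S$ be the number of grid points at which all $W$ voltages are safe. Let $Y\le N_F$ be the number of distinct noiseless $W$-bit patterns at those points. Let $Z$ be the number of ordered pairs of grid points with equal noiseless patterns. Then
\begin{align*}
\mathbb ES&\ge\Gamma\,(1-o(1))^W,\\
\mathbb EZ&\le\Gamma+\Gamma^2\bigl(\tfrac12+o(1)\bigr)^W .
\end{align*}
The Cauchy--Schwarz inequality gives $S^2\le YZ$, and a second application gives $(\mathbb ES)^2\le\mathbb EY\,\mathbb EZ$. Since $W\le R+1$, some choice of encoders has
\[
Y\ge2^{-o(R)}\min(\Gamma,2^W).
\]
Letting $\epsilon\to0$ sufficiently slowly proves (b).

(c) The first claim follows from (a). For the second, run the construction with $W=\lceil R\rceil$ encoders, obtaining $2^{W-o(W)}$ reliable patterns. The Sauer--Shelah lemma \cite{sauer,shelah} states that any family of more than $\sum_{i<k}\binom Wi$ patterns realizes all $2^k$ values on some $k$ coordinates. For $k=2^m\le(\frac12-\delta)W$, Hoeffding's inequality bounds this sum by $2^We^{-2\delta^2W}$, so the lemma applies. Assign the corresponding $2^m$ encoders to the $2^m$ data words.
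\end{IEEEproof}

Each analog control is therefore worth $\log_2(1/\nu)$ bits of truth table, whatever the value of $\lambda$. A larger exponent shortens the computation in (b), but does not enlarge the repertoire. In particular, the unlimited growth in the number of functions found in \cite{kia} stops at $\nu^{-d+o(1)}$ under noise. For an $m$-input gate with fixed $d$ to be universal, a noise level of $2^{-\Theta(2^m/d)}$ is both necessary and sufficient.

\section{Conclusions and Future Research}\label{conclusion}
In summary, the trade-off observed in \cite{cg} has an exact asymptotic form. Noise and mismatch produce the same Gaussian error curve, centered at $\ln(1/\eta)/\lambda$. By stopping shortly before this time, a chaotic core attains the largest exponent for the number of reliable functions that the noise allows. The fan-in of a universal gate nevertheless grows only as $\log_2\log_2(1/\nu)$.

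These results are asymptotic, and we have not estimated their constants at millivolt noise. We have not verified A1--A3 for a particular transistor model. The error law averages over inputs, whereas \cite{cg} fixes one input. For mismatch, it covers the whole transition but only the beginning of the plateau.

Two design questions remain open. The first is the factor of two between the bounds on $2^m$ in Theorem~\ref{t3}(c). The second is whether the capacity can be attained by tuning $V_{bias}$ alone. The upper bound covers that design, but our construction uses control gains that depend on the data word.

\begin{thebibliography}{99}
\bibitem{ditto} W. L. Ditto, A. Miliotis, K. Murali, S. Sinha, and M. L. Spano, ``Chaogates: Morphing logic gates that exploit dynamical patterns,'' \textit{Chaos}, vol. 20, 037107, 2010.
\bibitem{kia} B. Kia, J. F. Lindner, and W. L. Ditto, ``A simple nonlinear circuit contains an infinite number of functions,'' \textit{IEEE Trans. Circuits Syst. II}, vol. 63, no. 10, 2016.
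\bibitem{kohar} V. Kohar, B. Kia, J. F. Lindner, and W. L. Ditto, ``Implementing Boolean functions in hybrid digital-analog systems,'' \textit{Phys. Rev. Applied}, vol. 7, 044006, 2017.
\bibitem{upo} B. Kia, A. Dari, W. L. Ditto, and M. L. Spano, ``Unstable periodic orbits and noise in chaos computing,'' \textit{Chaos}, vol. 21, 047520, 2011.
\bibitem{cg} N. F. Charlot and D. J. Gauthier, ``Sensitivity of a chaotic logic gate,'' arXiv:2202.07617, 2022.
\bibitem{boffetta} G. Boffetta, M. Cencini, M. Falcioni, and A. Vulpiani, ``Predictability: a way to characterize complexity,'' \textit{Phys. Rep.}, vol. 356, 2002.
\bibitem{lp} E. Lubetzky and Y. Peres, ``Cutoff on all Ramanujan graphs,'' \textit{Geom. Funct. Anal.}, vol. 26, 2016.
\bibitem{mo} W. Maass and P. Orponen, ``On the effect of analog noise in discrete-time analog computations,'' \textit{Neural Comput.}, vol. 10, 1998.
\bibitem{ae} T. Aslyamov and M. Esposito, ``Physical limits to stochastic classifiers,'' arXiv:2610.20481, 2026.
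\bibitem{rl} J. Rivera-Letelier, ``Asymptotic expansion of smooth interval maps,'' arXiv:1204.3071.
\bibitem{rls} J. Rivera-Letelier and W. Shen, ``Statistical properties of one-dimensional maps under weak hyperbolicity assumptions,'' arXiv:1004.0230.
\bibitem{am} A. Avila and C. G. Moreira, ``Phase-parameter relation and sharp statistical properties for general families of unimodal maps,'' arXiv:math/0306156.
\bibitem{gordin} M. I. Gordin, ``The central limit theorem for stationary processes,'' \textit{Soviet Math. Dokl.}, vol. 10, 1969.
\bibitem{eagleson} G. K. Eagleson, ``Some simple conditions for limit theorems to be mixing,'' \textit{Theory Probab. Appl.}, vol. 21, 1976.
\bibitem{ledrappier} F. Ledrappier, ``Some properties of absolutely continuous invariant measures on an interval,'' \textit{Ergodic Theory Dynam. Systems}, vol. 1, 1981.
\bibitem{tsujii} M. Tsujii, ``Positive Lyapunov exponents in families of one dimensional dynamical systems,'' \textit{Invent. Math.}, vol. 111, 1993.
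\bibitem{cw} J. L. Carter and M. N. Wegman, ``Universal classes of hash functions,'' \textit{J. Comput. Syst. Sci.}, vol. 18, 1979.
\bibitem{sauer} N. Sauer, ``On the density of families of sets,'' \textit{J. Combin. Theory A}, vol. 13, 1972.
\bibitem{shelah} S. Shelah, ``A combinatorial problem; stability and order for models and theories in infinitary languages,'' \textit{Pacific J. Math.}, vol. 41, 1972.
\end{thebibliography}
\end{document}
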